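# Adjacency for special representations and the Geck–Malle polynomials

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** The special representations of an irreducible finite Coxeter group $W$ are partially ordered, with the unit representation at the top. Lusztig [L21, 0.3] proved two facts about a pair $E<E'$ with nothing in between. First, the $a$-function jumps by $1$ along this pair or along the dual pair. Second, the jump is $h-1$, where $h$ is the Coxeter number of an irreducible Coxeter group $W'$. For Weyl groups he conjectured that a local intersection cohomology polynomial attached to the pair lists all the exponents of $W'$. He checked this in the exceptional types. Juteau, Levy and Sommers [JLS] proved it in types $B,C,D$, with a correction to $W'$ in type $D$, by classifying the singularities involved.

For noncrystallographic $W$, Lusztig used instead the output of an algorithm of Geck and Malle [GM], which involves only $W$. He suggested in [L21, 1.5] that for Weyl groups the two procedures agree.

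In this paper we prove that they do. We also extend Lusztig's theorem, in the strong form with exponents, to the complex reflection groups $G(e,1,n)$ and $G(e,e,n)$. Both results come from a closed formula for the Geck–Malle polynomials of these groups. The formula also shows that their coefficients are nonnegative, and it yields the conjecture of [GM] on special pieces in types $B,C,D$.

**0.2.** Let $W$ be a finite Coxeter group or one of $G(e,1,n)$, $G(e,e,n)$ with $n\ge2$. Let $V$ be its reflection representation. The set $\operatorname{Irr}(W)$ is divided into families. Each family contains one special representation, $E\mapsto a_E$ is constant on families, and the families are partially ordered. (For the imprimitive groups see 3.1 and 4.1.) We write $E<E'$ if the family of $E$ is strictly below that of $E'$; then $a_E>a_{E'}$. We call $(E,E')$ an *adjacent pair* if $E,E'$ are special, $E<E'$, and no special representation lies strictly between them.

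Choose a total order on the families along which $a$ weakly decreases. In exceptional types we take the one used in [GM]. It gives relations $\preceq,\prec$ on $\operatorname{Irr}(W)$. Set
$$D_{E,E'}=\sum_{k\ge0}[E\otimes S^kV:E']\,t^k .$$
Since $D\equiv1 \bmod t$, there is a unique factorization $D=CK$ over $\mathbf Z[[t]]$ such that

(a) $C_{E,E'}=0$ unless $E'\preceq E$, and $K_{E,E'}=\delta_{E,E'}$ unless $E\prec E'$.

The entries of $K$ are rational functions. The matrix $P$ of [GM] is $P_{E',E}=u^{a_E}K_{E,E'}(u^{-1})$, up to the choice between $V$ and $V^*$. The algorithm of [GM] also produces a block diagonal matrix $\Lambda$, recalled in 5.2. We set
$$\Pi'_{E,E'}=u^{a_E-a_{E'}}K_{E,E'}(u^{-1}).$$

When $W$ is a Weyl group, $\Pi_{E,E'}$ denotes the polynomial of [L21, 1.2]. Its $u^i$-coefficient is the multiplicity of the Springer local system of $E$ in the $2i$-th cohomology sheaf of the intersection complex attached to $E'$. As in [L21, 1.3], a tilde on $\Pi$ or $\Pi'$ means that, if $E$ or $E'$ lies in a family with two members, we sum over both members.

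**Theorem 0.3.** *Let $W$ be $G(e,1,n)$ or $G(e,e,n)$ with $e\ge2$, and let $(E,E')$ be an adjacent pair. Put $h=a_E-a_{E'}+1$, and let $h^\circ$ be the same number for the dual pair (see 4.3).*

*(a) We have $h=2$, or $h^\circ=2$, or $h+h^\circ=e+2$.*

*(b) There is an irreducible reflection group $W'$, of the form $G(k,1,l)$ or $G(k,k,l+1)$ with $2\le k\le e$ and Coxeter number $kl=h$, such that*
$$K_{E,E'}=t^{\varepsilon_1}+\dots+t^{\varepsilon_p},$$
*where $\varepsilon_1,\dots,\varepsilon_p$ are the exponents of $W'$.*

The group $W'$ is determined in 4.5 and 4.6. For $e\le3$, (a) is Lusztig's dichotomy. For $e\ge4$ the third alternative is needed (6.1).

**Theorem 0.4.** *Let $W$ be an irreducible Weyl group.*

*(a) For every adjacent pair we have $\tilde\Pi'_{E,E'}=\tilde\Pi_{E,E'}$.*

*(b) In classical types the entries of $\Lambda$ lie in $\mathbf Z[u]$. For special $E$, the polynomial $\Lambda_{E,E}$ counts the rational points of the special piece of $E$.*

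Adjacency cannot be omitted in (a); see 6.2.

**Theorem 0.5.** *Let $W$ be $G(e,1,n)$ or $G(e,e,n)$. The matrix $K$ does not depend on the choice of $\preceq$. We have $K_{E,E'}=\delta_{E,E'}$ unless $E<E'$. If $E<E'$, then $K_{E,E'}\in\mathbf N[t]$ and its degree is at most $a_E-a_{E'}$; thus $\Pi'_{E,E'}\in\mathbf N[u]$. For $G(e,1,n)$ this holds for every charge, and $K$ is given by the formula 1.2(a).*

**0.6.** Combine 0.3(b) and 0.4(a) with the cases treated in [L21, 1.4, 1.5]. We find that $\tilde\Pi'_{E,E'}=\sum_iu^{\varepsilon_i-1}$ for every adjacent pair in every irreducible finite Coxeter group. In types $B,C,D$ we also get a new proof of the intersection cohomology formula of [JLS].

The count in 0.4(b) was conjectured in [GM] and verified there outside types $B,C,D$. In those types Shoji [S00] reduced it to another conjecture and checked it in rank at most $6$. In [S01], [S02] he described $K$, and its analogues for other kinds of symbols, by Hall–Littlewood functions. He proved some of the expected integrality properties and conjectured positivity. Positivity is known for limit symbols (see [FI], [K]), which give a different matrix.

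Realizing Kostka polynomials by line bundles goes back to Hesselink [H] and Broer [B]. The cyclic quiver was used for this purpose by Finkelberg and Ionov [FI] and by Orr and Shimozono [OS]. The combination of Koszul complexes with Bott's theorem is the technique of Kempf, Lascoux and Weyman [W]. What is particular to families is the treatment of equal entries in 1.2 and the estimate 2.2.

We do not treat the primitive non-real groups, nor $\Lambda$ for non-real groups. In exceptional types, the proof of 0.4(a) uses published computations, which are listed in 5.3 and 5.6.

## 1. Symbols and flows

**1.1.** Fix $e\ge1$ and integers $m_r\ge0$ for $r\in\mathbf Z/e$. Let $I$ be a disjoint union of totally ordered sets $I_r$ with $|I_r|=m_r$. Let $\mathfrak S$ be the group of permutations of $I$ preserving each $I_r$.

A *symbol* is a vector $\kappa\in\mathbf Z^I$ which is strictly decreasing on each $I_r$. Its restriction to $I_r$ is its *row* $r$. Let $\rho$ be the symbol with rows $(m_r-1,\dots,1,0)$.

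The *content* of $\kappa$ is the list $z=(z_0\ge z_1\ge\cdots)$ of all its entries. Put $\mathbf n(z)=\sum_s sz_s$. Contents with the same length and sum are ordered by dominance. We write $\kappa\le\kappa'$ or $\kappa<\kappa'$ when the contents satisfy this relation.

**1.2.** An *arrow* of $\kappa$ is a pair $(i,j)\in I_r\times I_{r+1}$, for some $r$, with $\kappa_i\ge\kappa_j$. Its weight is $\epsilon_i-\epsilon_j\in\mathbf Z^I$, where $(\epsilon_i)$ is the standard basis.

An integer $c$ is *full* if it occurs in every row. In that case the $e$ arrows with $\kappa_i=\kappa_j=c$ form the *cycle* of $c$. A *flow* is a finite multiset $\gamma$ of arrows which does not contain the whole of any cycle. Let $|\gamma|$ be its cardinality and $\operatorname{wt}\gamma$ the sum of its weights. For a symbol $\kappa'$ we set

(a) $\displaystyle \mathbf K(\kappa,\kappa')=\sum_{\sigma\in\mathfrak S}\operatorname{sgn}(\sigma)\sum_{\gamma:\ \kappa+\operatorname{wt}\gamma=\sigma\kappa'}t^{|\gamma|}$.

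For $e=1$ this is the usual alternating sum for Kostka–Foulkes polynomials.

**1.3.** Let $\gamma$ be a flow with $\kappa+\operatorname{wt}\gamma=\sigma\kappa'$, and let $z,z'$ be the contents of $\kappa,\kappa'$. The arrows of $\gamma$ joining equal entries contain no oriented circuit. So we can list $I$ as $i_0,i_1,\dots$ in such a way that $\kappa_{i_s}=z_s$ and $i$ precedes $j$ for each $(i,j)\in\gamma$. Let $g_p$ be the number of $(i_s,i_{s'})\in\gamma$ with $s\le p<s'$. Then

(a) $\displaystyle 0\le g_p=\sum_{s\le p}(\sigma\kappa'-\kappa)_{i_s}\le\sum_{s\le p}(z'_s-z_s)$.

Summing over $p$ gives $|\gamma|\le\mathbf n(z)-\mathbf n(z')$. Hence:

(b) *$\mathbf K(\kappa,\kappa')=\delta_{\kappa,\kappa'}$ unless $\kappa<\kappa'$. If $\kappa<\kappa'$, it is a polynomial of degree at most $\mathbf n(z)-\mathbf n(z')$ without constant term.*

## 2. A vanishing theorem

**2.1.** Let $U_r$ be the complex vector space with basis $(v_i)_{i\in I_r}$. Set
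$$G=\prod_rGL(U_r),\qquad X=\bigoplus_rU_r\otimes U_{r+1}^*.$$
Let $B\subset G$ be the Borel subgroup preserving the span of each final segment of each $I_r$. For a $B$-module $M$ write $H^j(M)=R^j\operatorname{Ind}_B^GM$. For a symbol $\kappa$, the module $L_\kappa=H^0(\mathbf C_{\kappa-\rho})$ is irreducible with highest weight $\kappa-\rho$.

We use Bott's theorem in the following form. Consider an irreducible module for a parabolic subgroup containing $B$, with highest weight $\nu-\rho$. If $\nu$ has two equal entries in some row, its derived induction to $G$ vanishes. Otherwise $\nu=\sigma\kappa'$ for a symbol $\kappa'$, and the derived induction is $L_{\kappa'}$, placed in degree equal to the length of $\sigma$.

Let $X_\kappa\subset X$ be spanned by the $v_i\otimes v_j^*$ with $\kappa_i<\kappa_j$. It is $B$-stable, and $X/X_\kappa$ has a basis indexed by the arrows. For full $c$, let $p_c\in S^e(X/X_\kappa)$ be the product of the basis vectors in the cycle of $c$. It has weight $0$. The unipotent radical of $B$ fixes each of its factors modulo $X_\kappa$, so $p_c$ is $B$-invariant. The graded $B$-module
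$$M_\kappa=\mathbf C_{\kappa-\rho}\otimes S(X/X_\kappa)/(p_c:\ c\text{ full})$$
has a weight basis indexed by the flows.

**2.2.** We show:

(a) *If $L_{\kappa'}$ occurs in $H^j(\Lambda^dX_\kappa\otimes\mathbf C_{\kappa-\rho})$, then $j\le d$ and $\kappa'\le\kappa$.*

We use induction on $|I|$, the case $I=\emptyset$ being trivial. Let $c$ be the largest entry of $\kappa$, and call $i$ a *top* index if $\kappa_i=c$. Deleting the top indices gives $\bar\kappa,\bar U_r,\bar G$. Let $Q\supset B$ be the stabilizer of the subspaces $\bar U_r$. Its Levi quotient is the product of $\bar G$ and a torus.

Let $X'\subset X_\kappa$ be spanned by the $v_i\otimes v_j^*$ with $j$ top and $i$ not top. This is a $Q$-module. We have $X_\kappa/X'=X_{\bar\kappa}$, on which the torus and the unipotent radical of $Q$ act trivially. So $\Lambda^dX_\kappa$ is filtered with quotients $\Lambda^{d'}X'\otimes\Lambda^{d''}X_{\bar\kappa}$, where $d'+d''=d$.

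Now induce in two stages. We see that $L_{\kappa'}$ occurs in $R^{j'}\operatorname{Ind}_Q^G$ of a composition factor $Z$ of
$$\Lambda^{d'}X'\otimes R^{j''}\operatorname{Ind}_B^Q(\Lambda^{d''}X_{\bar\kappa}\otimes\mathbf C_{\kappa-\rho}),\qquad j'+j''=j.$$
By the induction hypothesis $j''\le d''$, and the $\bar G$-constituents $L_\nu$ of the second factor satisfy $\nu\le\bar\kappa$. In particular the entries of $\nu$ are at most $c-1$.

By Pieri's rule, the highest weight of $Z$ is $\nu^+-\rho$, with $\nu^+$ obtained from some such $\nu$ as follows. For each row $r$ having a top index there is an integer $d_r\ge0$, and $\sum d_r=d'$. The top entry of row $r$ of $\nu^+$ is $c-d_r$. In row $r-1$, exactly $d_r$ entries of $\nu$ are increased by $1$, and that row of $\nu$ stays strictly decreasing.

The non-top entries of row $r$ of $\nu^+$ are distinct and at most $c$. So at most $d_r$ of them exceed $c-d_r$. Bott's theorem gives $j'\le d'$, and hence $j\le d$.

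Let $w_1>\dots>w_{d_r}$ be the entries of row $r-1$ which are increased. Then $w_s\le c-s$. Start from $\nu$ together with the top entries $c$. We reach $\nu^+$ by performing, for each $r$ and for $s=1,\dots,d_r$, the replacement

(b) $(c-s+1,\ w_s)\mapsto(c-s,\ w_s+1)$.

Each replacement moves a unit from an entry to a strictly smaller entry, so it weakly lowers the content. Since $\kappa'$ is a rearrangement of $\nu^+$, we get $\kappa'\le\kappa$. This proves (a).

**2.3.** We show:

(a) *$H^j(M_\kappa)=0$ for $j>0$.*

The Koszul complex $S(X)\otimes\Lambda^\bullet X_\kappa$ resolves $S(X/X_\kappa)$, and $S(X)$ is a $G$-module. By 2.2(a), after twisting by $\mathbf C_{\kappa-\rho}$ its $d$-th term has no cohomology above degree $d$. So $S(X/X_\kappa)\otimes\mathbf C_{\kappa-\rho}$ has no higher cohomology. The $p_c$ are invariant monomials in disjoint sets of variables, hence form a regular sequence. Dividing by them one at a time preserves the vanishing. This proves (a).

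Put $H_\kappa=H^0(M_\kappa)$, and let $f$ be the number of full integers. We compute the Euler characteristic of $M_\kappa$ from its weight basis and then from the resolution. This gives:

(b) *The graded multiplicity of $L_{\kappa'}$ in $H_\kappa$ is $\mathbf K(\kappa,\kappa')$.*

(c) $\displaystyle [H_\kappa]=(1-t^e)^f\,[S(X)]\sum_{d,j}(-1)^{d+j}t^d\,[H^j(\Lambda^dX_\kappa\otimes\mathbf C_{\kappa-\rho})]$.

**2.4.** Suppose that all $m_r$ are equal. Let $\theta$ be the rotation $r\mapsto r+1$. It acts on symbols, on $\bigoplus U_r$, and on $G,B,X$. Let $\Gamma=\langle\theta\rangle\cong\mathbf Z/e$. The stabilizer $\Gamma_\kappa$ preserves $X_\kappa$ and fixes each $p_c$. We let it act trivially on $\mathbf C_{\kappa-\rho}$. Then $L_\kappa$ and $H_\kappa$ are $G\rtimes\Gamma_\kappa$-modules, and 2.3(c) holds for this group.

Call $\kappa$ *degenerate* if all its rows are equal. We show:

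(a) *If $\kappa$ is degenerate, the $L_\kappa$-isotypic part of $H^j(\Lambda^dX_\kappa\otimes\mathbf C_{\kappa-\rho})$ is a multiple of $L_\kappa$ as a $G\rtimes\Gamma$-module.*

We follow the induction in 2.2, which is $\Gamma$-equivariant. The content is preserved only if $\nu=\bar\kappa$ and $w_s=c-s$ in each step 2.2(b). Then row $r$ of $\nu^+$ contains the non-top entries $c,\dots,c-d_{r+1}+1$. These must differ from $c-d_r$, so $d_r\ge d_{r+1}$ for all $r$. Hence all $d_r$ have a common value $\delta$.

The relevant part of $\Lambda^{e\delta}X'$ is a tensor product of $e$ factors of degree $\delta$, which $\theta$ permutes cyclically with the sign $(-1)^{\delta(e-1)}$. By the Künneth formula, $R^{e\delta}\operatorname{Ind}_Q^GZ$ is also a tensor product of $e$ factors of degree $\delta$, and the same sign appears again. The two signs cancel, and (a) follows.

## 3. The matrix $K$

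**3.1.** Let $W_1=G(e,1,n)$ and assume that all $m_r\ge n$. Let $U=\bigoplus U_r$, and let an $e$-th root of unity $\zeta$ act on $U_r$ by $\zeta^{-r}$. Then $W_1$ acts on $U^{\otimes n}$. Schur–Weyl duality gives $\operatorname{End}_G(U^{\otimes n})=\mathbf C[W_1]$ and
$$U^{\otimes n}=\bigoplus_\kappa L_\kappa\otimes E_\kappa .$$
Here $\kappa-\rho$ runs over the $e$-tuples of partitions of total size $n$, and $E_\kappa$ runs over $\operatorname{Irr}(W_1)$.

We recall the families; see [M], [BK]. Two representations $E_\kappa$ are in the same family when their symbols have the same content $z$, and $a_{E_\kappa}=\mathbf n(z)-\mathbf n(z_\rho)$, where $z_\rho$ is the content of $\rho$. These notions depend only on the differences between the $m_r$, called the *charge*. The usual families of $W_1$ correspond to $(m+1,m,\dots,m)$. For $e=2$, the other charges give type $B_n$ with other integral parameters.

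For $W=G(e,e,n)$ we take all $m_r$ equal. A constituent $E$ of $E_\kappa|_W$ is given the content of $\kappa$, and $a_E$ is given by the same formula. Families are again defined by the content, with one exception: if $\kappa$ is degenerate, each of the $e$ constituents is a family by itself.

In both cases $E<E'$ means strict dominance of contents. For $e\le2$ this is the order on two-sided cells; see [L21, §§2, 3] and [GI].

**3.2.** Put $\tilde G=G$ if $W=W_1$, and $\tilde G=G\rtimes\Gamma$ if $W=G(e,e,n)$. Conjugation by $\theta$ multiplies $w\in W_1$ by the value at $w$ of a linear character with kernel $G(e,e,n)$. So in both cases $\operatorname{End}_{\tilde G}(U^{\otimes n})=\mathbf C[W]$, and
$$U^{\otimes n}=\bigoplus_{E\in\operatorname{Irr}(W)}L_E\otimes E$$
with $L_E$ irreducible and pairwise distinct.

In the second case, Clifford theory shows that the $L_E$ are exactly the modules $\operatorname{Ind}_{G\rtimes\Gamma_\kappa}^{\tilde G}(L_\kappa\otimes\chi)$, where $\chi$ is a character of $\Gamma_\kappa$. We then set $H_E=\operatorname{Ind}_{G\rtimes\Gamma_\kappa}^{\tilde G}(H_\kappa\otimes\chi)$. In the first case we set $H_{E_\kappa}=H_\kappa$.

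Let $D^m_{E,E'}$ be the graded multiplicity of $L_{E'}$ in $L_E\otimes S(X)$, and let $\eta=\prod_{k\ge1}(1-t^{ek})^{-1}$. We show:

(a) *If all $m_r\ge n+N$, then $D^m\equiv\eta D \bmod t^{N+1}$.*

Let $\xi:U\to U\otimes X$ be the canonical map, which sends $U_r$ to $U_{r+1}\otimes(U_r\otimes U_{r+1}^*)$. It is $\tilde G$-equivariant. Acting in the separate factors, it gives commuting $S(X)$-linear endomorphisms $\xi_1,\dots,\xi_n$ of $U^{\otimes n}\otimes S(X)$. Under conjugation by $W_1$ they span a copy of $V^*$.

Let $k\le N$. By the fundamental theorems of invariant theory, $\operatorname{Hom}_G(U^{\otimes n},U^{\otimes n}\otimes X^{\otimes k})$ has a basis of complete contractions. The symmetric group $S_k$ permutes this basis. An orbit consists of $n$ paths in the cyclic quiver, joining the inputs to the outputs, together with a multiset of closed loops. Hence, in degrees at most $N$,
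$$\operatorname{Hom}_G(U^{\otimes n},U^{\otimes n}\otimes S(X))=\mathbf C[\operatorname{tr}\xi^e,\operatorname{tr}\xi^{2e},\dots]\otimes S(V^*)\otimes\mathbf C[W_1].$$
In the second case, taking $\theta$-invariants replaces $G,W_1$ by $\tilde G,W$. Now compare the multiplicities of $E\otimes E'^*$ in these $W$-bimodules. Since $[S^kV^*\otimes E':E]=[E\otimes S^kV:E']$, we obtain (a).

**3.3.** We prove Theorem 0.5. Let $K^m_{E,E'}\in\mathbf N[t]$ be the graded multiplicity of $L_{E'}$ in $H_E$. By 1.3(b) and 2.3(b), it equals $\delta_{E,E'}$ unless $E<E'$. In that case it has no constant term, and its degree is at most $a_E-a_{E'}$.

A symbol $\kappa'\le\kappa$ has nonnegative entries and the same sum as $\kappa$, so $L_{\kappa'}$ occurs in $U^{\otimes n}$. Therefore 2.3(c) gives $K^m=A^mD^m$ for a matrix $A^m\equiv1\bmod t$. By 2.2(a) and 2.4(a), we have $A^m_{E,E'}=0$ unless $E'<E$ or $E,E'$ lie in the same family. By 3.2(a),
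$$D\equiv(\eta A^m)^{-1}K^m \mod t^{N+1}.$$
This factorization has the shape 0.2(a) for every choice of $\preceq$. Such a factorization is unique over $\mathbf Z[t]/(t^{N+1})$ as well, so $K\equiv K^m\bmod t^{N+1}$. Here $N$ is arbitrary and the bound on degrees does not depend on $m$. Hence $K=K^m$ once the $m_r$ are large. The theorem follows. From now on the $m_r$ are large.

## 4. Adjacent pairs

**4.1.** In this section $e\ge2$ and $m_0\ge m_1\ge\dots\ge m_{e-1}\ge m_0-1$. This covers the two cases of Theorem 0.3.

Let $z$ be a decreasing list of nonnegative integers, of the right length and sum, in which each $c$ has multiplicity $\mu(c)\le e$. Placing $z_s$ in row $s\bmod e$ gives a symbol with content $z$. These are the *special* symbols. The special representations are the corresponding $E_\kappa$, or their constituents in the case of $G(e,e,n)$.

For a special symbol, the set $S_c\subset\mathbf Z/e$ of rows containing $c$ is a cyclic interval. A proper nonempty cyclic interval is not stable under any nontrivial rotation. So, when the $m_r$ are equal, a special symbol is either degenerate or has $\Gamma_\kappa=1$.

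**4.2.** Let $(E,E')$ be an adjacent pair. Let $\kappa,\kappa'$ be the special symbols, $z,z'$ the contents and $\mu,\mu'$ the multiplicities. We show:

(a) *There is an interval $J=[y,x]$ with $\mu(x+1)<e$ and $\mu(y-1)<e$, such that $z'$ arises from $z$ by replacing two entries $x,y$ by $x+1,y-1$. Moreover, one of the following holds:*

(I) *$x>y$, and $z$ has exactly two entries in $J$;*

(II) *$x=y$ and $2\le\mu(x)<e$;*

(III) *every element of $J$ is full.*

Put $\phi_z(c)=\sum_s\max(z_s-c,0)$. Dominance is the pointwise order on these functions, and the second difference of $\phi_z$ is $\mu$. The replacement in (a) adds the characteristic function of $J$ to $\phi_z$.

Call an interval $[y,x]$ *admissible* if it contains at least two entries of $z$ and neither $x+1$ nor $y-1$ is full. Let $\psi=\phi_{z'}-\phi_z\ge0$. A maximal interval on which $\psi>0$ is admissible. Indeed, the second difference $\mu'-\mu$ of $\psi$ is positive at its two neighbours, and its sum over the interval is at most $-2$.

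Choose a minimal admissible subinterval $J$ of it. If $J$ contains a full integer, minimality gives (III). If not, and $J$ contains a repeated entry, it gives (II). Otherwise it gives (I). In each case the replacement produces a content $z''$ with multiplicities at most $e$ and $z<z''\le z'$. By adjacency $z''=z'$. This proves (a).

The replacement raises the first entry of $z$ lying in $J$ and lowers the last one. So $h=\mathbf n(z)-\mathbf n(z')+1$ is the number of entries of $z$ in $J$. Thus $h=kl$, where we set
$$(k,l)=(2,1)\ \text{ in (I)},\qquad (\mu(x),1)\ \text{ in (II)},\qquad (e,|J|)\ \text{ in (III)}.$$

**4.3.** Take $T$ large. Replace each row of a symbol by its complement in $[0,T]$, and then apply $c\mapsto T-c$. This transposes each partition, so it corresponds to tensoring with the sign character of $S_n$. On contents it gives an order-reversing map $z\mapsto z^\circ$, with $\mu^\circ(T-c)=e-\mu(c)$.

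For $G(e,e,n)$ this is an involution on the contents of the same group. The same holds for $G(2,1,n)$, and for $e=2$ it is the duality of [L21]. For $G(e,1,n)$ with $e\ge3$ it takes us to the opposite charge. The *dual pair* is $(z'^\circ,z^\circ)$, and $h^\circ=\mathbf n(z'^\circ)-\mathbf n(z^\circ)+1$.

The content $z^\circ$ arises from $z'^\circ$ by the replacement attached to $T-J$. Hence
$$h^\circ=\sum_{c\in J}(e-\mu'(c))=e|J|-h+2.$$
So $h=2$ in case (I), $h+h^\circ=e+2$ in case (II), and $h^\circ=2$ in case (III). This proves 0.3(a).

**4.4.** Let $\kappa''$ be any symbol with content $z'$, and consider a flow contributing to $\mathbf K(\kappa,\kappa'')$. The right side of 1.3(a) vanishes unless $z_p$ and $z_{p+1}$ both lie in $J$. So the flow involves only entries of $\kappa$ lying in $J$. We deduce:

(a) *$\mathbf K(\kappa,\kappa'')=0$ unless each entry of $\kappa$ outside $J$ occurs in the same row of $\kappa''$. If this condition holds, then $\mathbf K(\kappa,\kappa'')=\mathbf K(\kappa_J,\kappa''_J)$, where the subscript means that these entries have been deleted.*

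No sign arises here. The remaining entries lie in $[y-1,x+1]$, so the deleted ones occupy the same positions in $\kappa$ and $\kappa''$.

**4.5.** In cases (I) and (II), $\kappa_J$ has one entry in each of $k$ consecutive rows, and its arrows form a path. The only flow from $\kappa_J$ to $\kappa'_J$ uses each arrow once. So $\mathbf K(\kappa,\kappa')=t^{k-1}$.

In case (III), subtracting $y$ from all entries turns $\kappa_J$ into the symbol $\rho$ for the group $GL_l^e$. No other symbol is $\le\rho$. By 2.2(a) and 2.3(c), $[H_\rho]$ is a scalar multiple of $[S(X)]$. Since $\mathbf K(\rho,\rho)=1$, the graded multiplicity of any $L$ in $H_\rho$ is $N(L)/N(1)$, where $N(L)$ is its graded multiplicity in $S(X)$.

Cauchy's formula gives
$$S(X)=\bigoplus_{(\nu_r)}\ \bigotimes_r S_{\nu_r}U_r\otimes(S_{\nu_{r-1}}U_r)^*,$$
where each $\nu_r$ is a partition with at most $l$ parts. Thus $N(1)=\sum_\nu t^{e|\nu|}$.

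The symbol $\kappa'_J$ corresponds to $L=U_r\otimes U_{r-1}^*$ for some $r$. By Pieri's rule, $L$ occurs in a summand exactly when all the partitions other than $\nu_{r-1}$ are equal and arise from $\nu_{r-1}$ by adding one box. It then occurs once. The partitions $\nu$ to which a box can be added in row $i$ have generating function $\sum t^{e|\nu|}=t^{e(i-1)}N(1)$. So $N(L)/N(1)=\sum_{i=1}^lt^{ie-1}$.

In all three cases we have found that

(a) $\mathbf K(\kappa,\kappa')=t^{k-1}+t^{2k-1}+\dots+t^{lk-1}$.

The powers of $t$ are the exponents of $G(k,1,l)$. This proves 0.3(b) for $G(e,1,n)$, with $W'=G(k,1,l)$.

We record a second computation. The character $L=\det U_{-1}\otimes(\det U_0)^{-1}$ occurs exactly when the $\nu_r$ with $r\ne-1$ are equal and $\nu_{-1}$ arises from them by adding a column of length $l$. Hence

(b) *its graded multiplicity in $H_\rho$ is $t^l$.*

**4.6.** Now let $W=G(e,e,n)$. The symbols $\kappa,\kappa'$ are not both degenerate, since $\mu'(x+1)=\mu(x+1)+1$. By 3.2, 3.3 and Frobenius reciprocity, $K_{E,E'}=\mathbf K(\kappa,\kappa')$ if one of them is degenerate. Otherwise
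$$K_{E,E'}=\sum_{j\in\mathbf Z/e}\mathbf K(\kappa,\theta^j\kappa').$$
Put $\alpha=\mu(x+1)$ and $\beta=\mu(y-1)$, and consider the condition

$(*)$ $h\ge3$, $\ \max(\alpha,\beta)=e-1$, and $\mu(c)\in\{0,e\}$ for all $c\notin[y-1,x+1]$.

It implies that neither symbol is degenerate. We show:

(a) *$K_{E,E'}-\mathbf K(\kappa,\kappa')$ is $t^l$ if $(*)$ holds, and is $0$ otherwise.*

We may assume that neither symbol is degenerate. Suppose that $\kappa''=\theta^j\kappa'$ contributes, with $j\ne0$. Define $S'_c$ for $\kappa'$ as in 4.1. By 4.4(a) we have $S_c=S_c+j$ for $c\notin[y-1,x+1]$, so $\mu(c)\in\{0,e\}$ for these $c$. Consequently $\alpha+h+\beta\equiv0\bmod e$, and
$$S_{x+1}=[0,\alpha-1],\quad S'_{x+1}=[0,\alpha],\quad S_{y-1}=[-\beta,-1],\quad S'_{y-1}=[-\beta-1,-1].$$

In case (I), and in case (II) with $k=2$, the symbol $\kappa_J$ has a single arrow. This forces $\kappa''=\kappa'$, which is impossible.

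In case (II) with $k\ge3$, the interval $S'_x+j$ lies in $S_x=[\alpha,\alpha+k-1]$, so $j=\pm1$. If $j=1$, the new entry $x+1$ of $\kappa''$ is in row $\alpha$. Then $S'_{x+1}+1=S'_{x+1}$, that is, $\alpha=e-1$. Similarly $j=-1$ requires $\beta=e-1$. These two conditions exclude each other, since $k\not\equiv2 \bmod e$. Conversely, if one of them holds, then for the corresponding $j$ the symbol $\kappa''_J$ arises from $\kappa_J$ by raising the entry in row $-1$ and lowering the entry in row $0$. The contribution is $t$.

In case (III) we have $\alpha+\beta=e$, because $\kappa$ is not degenerate. The inclusion $S_{x+1}\subset S'_{x+1}+j$ requires $j=-1$ or $\alpha=e-1$. The inclusion $S_{y-1}\subset S'_{y-1}+j$ requires $j=1$ or $\beta=e-1$. So $(j,\alpha,\beta)$ is $(1,e-1,1)$ or $(-1,1,e-1)$; these coincide if $e=2$. We have $h\ge3$, since otherwise $\kappa'$ would be degenerate. Conversely, for either triple, $\kappa''_J$ arises from $\kappa_J$ by adding $1$ to all of row $-1$ and subtracting $1$ from all of row $0$. By 4.5(b) the contribution is $t^l$. This proves (a).

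The exponents of $G(k,k,l+1)$ are those of $G(k,1,l)$ together with $l$. So 0.3(b) holds with $W'=G(k,k,l+1)$ if $(*)$ is satisfied, and with $W'=G(k,1,l)$ otherwise. Theorem 0.3 is proved.

## 5. Weyl groups

**5.1.** Let $W$ be the Weyl group of a split adjoint simple group $\mathbf G$ over $\mathbf F_q$. We take the characteristic to be large and $q\equiv1\bmod3$. For $E\in\operatorname{Irr}(W)$, let $\mathcal O_E$ be the unipotent class given by the Springer correspondence, and $d_E$ the dimension of the Springer fibre over it. Let $\chi_E$ be the characteristic function of the local system of $E$, extended by zero. On real functions on the set $\mathcal U$ of rational unipotent elements, put $(f,f')=\sum_{v\in\mathcal U}f(v)f'(v)$. We use the following known facts.

(a) The $\chi_E$ are linearly independent, and $(\chi_E,\chi_{E'})$ is given by a polynomial in $q$ with integer coefficients. The Green functions $f_{E'}=q^{d_{E'}}\sum_E\Pi_{E,E'}(q)\chi_E$ satisfy $f_1=1$ and
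$$(f_E,f_{E'})=|\mathbf G(\mathbf F_q)|\,q^{-\dim V}D_{E,E'}(q^{-1}).$$
See [L86, §24].

(b) For each unipotent class there is a smallest special class whose closure contains it. This divides the unipotent variety into the special pieces $\mathcal P_E$, with $E$ special [Sp]. Each piece is rationally smooth; see [KP], [L97]. So for special $E$ we have $f_E=q^{a_E}$ on $\mathcal P_E$.

(c) If $E_1$ is in the family of the special representation $E$, then $\mathcal O_{E_1}\subset\overline{\mathcal O}_E$; see [GM00, 2.2]. In particular $d_{E_1}\ge a_{E_1}$, with equality for $E_1=E$.

**5.2.** Let $R_{\prec E}$ be the span of the $f_{E_1}$ with $E_1\prec E$, and define $R_{\preceq E}$ similarly. Let $Y_E$ be the component of $f_E$ orthogonal to $R_{\prec E}$. By 5.1(a) and the uniqueness in 0.2,
$$f_{E'}=\sum_EK_{E,E'}(q^{-1})\,Y_E .$$
The matrix $\Lambda$ of [GM] is given by $\Lambda_{E,E'}(q)=q^{-a_E-a_{E'}}(Y_E,Y_{E'})$.

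Let $E$ be special. By 5.1(b) and 5.1(c), every function in $R_{\prec E}$ vanishes on $\mathcal P_E$. Hence $Y_E=q^{a_E}$ on $\mathcal P_E$, and we obtain:

(a) *$\Lambda_{E,E}(q)\ge|\mathcal P_E(\mathbf F_q)|$, with equality exactly when $Y_E$ vanishes outside $\mathcal P_E$.*

**5.3.** We prove 0.4(b). Let $W$ be classical. By Theorem 0.5, $q^{-a_E}Y_E$ is a $\mathbf Z[q]$-combination of the $q^{-a_{E_1}}f_{E_1}$, hence of the $\chi_{E_1}$. So $\Lambda$ has entries in $\mathbf Z[u]$.

Recall that $D_{E,1}\equiv t^{a_E}\bmod t^{a_E+1}$ if $E$ is special, and $D_{E,1}\equiv0\bmod t^{a_E+1}$ otherwise. We have $K=C^{-1}D$. Here $C^{-1}\equiv1\bmod t$, and $(C^{-1})_{E,E_1}\neq0$ implies $a_{E_1}\ge a_E$. It follows that $K_{E,1}\equiv D_{E,1}\bmod t^{a_E+1}$. By Theorem 0.5 the degree of $K_{E,1}$ is at most $a_E$. So $K_{E,1}$ is $t^{a_E}$ for special $E$, and is $0$ otherwise.

Therefore $1=\sum_{E\text{ special}}q^{-a_E}Y_E$, and the terms are mutually orthogonal. Taking norms and using 5.2(a), we get
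$$|\mathcal U|=\sum_{E\text{ special}}\Lambda_{E,E}(q)\ \ge\sum_{E\text{ special}}|\mathcal P_E(\mathbf F_q)|=|\mathcal U|.$$
So equality holds in 5.2(a) for every special $E$. This proves 0.4(b).

In exceptional types the same equality was verified by computer in [GM]. Thus in all types:

(a) *For special $E$, the function $Y_E$ is $q^{a_E}$ times the characteristic function of $\mathcal P_E$.*

**5.4.** Let $(E,E')$ be an adjacent pair, and let $Z=\overline{\mathcal O}_{E'}-\mathcal P_{E'}$. This is the union of the closures of the special classes below $\mathcal O_{E'}$. By adjacency, $\mathcal O_E$ lies in the closure of no other class of $Z$.

By 5.3(a), the function $f_{E'}-Y_{E'}$ is the restriction of $f_{E'}$ to $Z$. Hence
$$f_{E'}-Y_{E'}=\sum c_{E_1}f_{E_1},$$
where $c_{E_1}\ne0$ only if $E_1\prec E'$ and $\mathcal O_{E_1}\subset Z$. Restricting to $\mathcal O_E$ gives

(a) $c_{E_1}=q^{a_{E'}-a_E}\,\Pi_{E_1,E'}(q)$ whenever $\mathcal O_{E_1}=\mathcal O_E$.

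Taking the coefficient of $Y_E$ gives

(b) $\displaystyle q^{a_{E'}-a_E}\big(\Pi'_{E,E'}(q)-\Pi_{E,E'}(q)\big)=\sum_{E\prec E_1\prec E'}c_{E_1}K_{E,E_1}(q^{-1})$.

Suppose that $W$ is classical. Since $c_{E_1}=-(K^{-1})_{E_1,E'}(q^{-1})$, Theorem 0.5 shows that a nonzero term on the right has $E<E_1<E'$. This contradicts adjacency. As $q$ takes infinitely many values, 0.4(a) follows in classical types.

**5.5.** Let $E$ be special. Let $\mathcal A$ be the set of $E_2$ in the family of $E$ with $\mathcal O_{E_2}=\mathcal O_E$. We call $E$ *good* if $\chi_{E_2}\in R_{\preceq E}$ for all $E_2\in\mathcal A$. We show:

(a) *Let $E$ be good and $E_2\in\mathcal A$. Then $K_{E_2,E_1}=0$ unless $\mathcal O_E\subset\overline{\mathcal O}_{E_1}$. If $\mathcal A$ contains every representation supported on $\mathcal O_E$, then $K_{E_2,E_1}(u^{-1})=u^{d_{E_1}-a_E}\Pi_{E_2,E_1}$ for all $E_1$.*

Choose $g$ in the span of the $\chi_{E_3}$, $E_3\in\mathcal A$, such that $(g,\chi_{E_3})=q^{-a_E}\delta_{E_2,E_3}$ for all $E_3\in\mathcal A$. By 5.1(c) we have $(g,f_{E_1})=\delta_{E_2,E_1}$ for $E_1\preceq E$. Since $g\in R_{\preceq E}$, it follows that $(g,Y_{E_1})=\delta_{E_2,E_1}$ for all $E_1$. Hence $K_{E_2,E_1}(q^{-1})=(g,f_{E_1})$. As $g$ is supported on $\mathcal O_E$, both assertions follow.

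**5.6.** Let $W$ be exceptional. Call $E_1$ *displaced* if $\mathcal O_{E_1}$ is not in the special piece of its family. The tables in [C, 13.2, 13.3] show that there are no displaced representations in types $G_2$ and $E_6$, and that the others are those below. In each case $\mathcal O_{E_1}$ is special. Special representations, with their families and classes, are denoted by $(\dim E)_{a_E}$.

| $W$ | $E_1$ | family of $E_1$ | $\mathcal O_{E_1}$ |
|---|---|---|---|
| $F_4$ | one $\phi_{2,4}$ | $4_1$ | $9_2$ |
| $F_4$ | one $\phi_{1,12}$ | $12_4$ | one $8_9$ |
| $E_7$ | $\phi_{15,7}$ | $120_4$ | $189_5$ |
| $E_7$ | $\phi_{84,15}$ | $420_{13}$ | $378_{14}$ |
| $E_8$ | $\phi_{50,8}$ | $210_4$ | $560_5$ |
| $E_8$ | $\phi_{1050,10}$ | $1400_8$ | $3240_9$ |
| $E_8$ | $\phi_{175,12}$ | $1400_8$ | $2240_{10}$ |
| $E_8$ | $\phi_{840,14}$ | $4200_{12}$ | $4536_{13}$ |
| $E_8$ | $\phi_{700,16}$ | $2800_{13}$ | $6075_{14}$ |
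| $E_8$ | $\phi_{168,24}$ | $4480_{16}$ | $4200_{21}$ |
| $E_8$ | $\phi_{972,32}$ | $2268_{30}$ | $3240_{31}$ |

We also use the list of adjacent pairs in [L21, §4], and the following fact.

(a) *$\Pi_{E_1,E'}=0$ when $(E_1,E')$ is $(\phi_{84,15},210_{13})$ in type $E_7$, or $(\phi_{700,16},4536_{13})$ or $(\phi_{972,32},2240_{28})$ in type $E_8$.*

Indeed, by [FJLS] and [JLS] the three transverse slices are $A_1$, $A_1$ and the closure of the subregular nilpotent orbit of $\mathfrak{so}_5$. Their intersection cohomology stalks have total dimension $1,1,2$. By [L21, §4] the trivial local system already accounts for these dimensions.

We now show that every special $E$ other than $3240_9$ is good. For $E_2\in\mathcal A$, the function $\chi_{E_2}$ is a combination of $f_{E_2}$ and of the $f_{E_1}$ with $\mathcal O_{E_1}\subset\overline{\mathcal O}_E-\mathcal O_E$. So $E$ is good unless one of these $E_1$ satisfies $E_1\succ E$, and such an $E_1$ is displaced. By the table, the only possibilities for $(E_1,E)$ are $(\phi_{175,12},3240_9)$ and the first two pairs in (a). In the last two cases $\mathcal A=\{E\}$, and $\mathcal O_{E_1}$ has codimension $2$ in $\overline{\mathcal O}_E$. The coefficient of $f_{E_1}$ in $\chi_E$ is then a multiple of $\Pi_{E_1,E}(q)$, which is zero by (a). So $E$ is good in these two cases as well.

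Let $(E,E')$ be an adjacent pair. There are three cases.

Suppose that $E$ does not appear in the last column. Then the second assertion of 5.5(a) gives 0.4(a). This case includes all pairs involving a family with two members, since both members of such a family are supported on its special class.

Suppose that $E=3240_9$. Then $E'=1400_8$. No other family has $a$-value $8$ or $9$, so the sum in 5.4(b) is empty.

In the remaining case $E$ is good. By 5.5(a), a nonzero term in 5.4(b) has $\mathcal O_E\subset\overline{\mathcal O}_{E_1}\subset Z$, hence $\mathcal O_{E_1}=\mathcal O_E$. So $E_1$ is displaced, it is supported on $\mathcal O_E$, and $E_1\prec E'$. By the table, $(E_1,E')$ is one of the three pairs in (a). Then $c_{E_1}=0$ by 5.4(a). Thus the sum vanishes, and Theorem 0.4 is proved.

## 6. Examples

**6.1. The group $G(4,4,3)$.** Let $E,E'$ correspond to $(1;1;1;\emptyset)$ and $(2;1;\emptyset;\emptyset)$. Then $a_E=3$ and $a_{E'}=1$. The functions $\phi_z,\phi_{z'}$ differ by $1$ at a single point, so the pair is adjacent. It falls under 4.2(II) with $k=3$. We get $h=h^\circ=3$ and $K_{E,E'}=t^2$, and $W'$ is cyclic of order $3$. Neither the pair nor its dual has jump $1$.

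**6.2. Types $B_8$ and $C_8$.** The bipartitions $(21;32)$ and $(31;4)$ give special representations $E<E'$. The class $\mathcal O_E$ has Jordan type $(5,5,3,3)$ in $Sp_{16}$ and $(5,5,3,3,1)$ in $SO_{17}$.

We use the induction theorem for Springer representations; see [R]. It says that if a unipotent element lies in a Levi subgroup, the total cohomology of its Springer fibre is induced from that for the Levi subgroup, compatibly with the component groups.

In both groups, an element of $\mathcal O_E$ is regular in the Levi subgroup $GL_5\times GL_3$. So the total cohomology is $\operatorname{Ind}_{S_5\times S_3}^W1$, which by Pieri's rule contains $E'$ three times. In $Sp_{16}$ the centralizer is connected, so $\Pi_{E,E'}(1)=3$.

In $SO_{17}$ the element also lies in $GL_3\times SO_{11}$, where it has type $(3)\times(5,5,1)$. The Springer correspondence for $SO_{11}$ attaches $(1;4)$ to a nontrivial local system on the class $(5,5,1)$. The representation induced from $1\boxtimes(1;4)$ contains $E'$. So the component group acts nontrivially on the multiplicity space of $E'$, and $\Pi_{E,E'}(1)\le2$.

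Thus, for special pairs which are not adjacent, $\Pi_{E,E'}$ is not determined by $W$. In particular it cannot always equal $\Pi'_{E,E'}$.

## References

[B] B. Broer, *Line bundles on the cotangent bundle of the flag variety*, Invent. Math. 113 (1993).

[BK] M. Broué and S. Kim, *Familles de caractères des algèbres de Hecke cyclotomiques*, Adv. Math. 172 (2002).

[C] R. W. Carter, *Finite groups of Lie type*, Wiley, 1985.

[FI] M. Finkelberg and A. Ionov, *Kostka–Shoji polynomials and Lusztig's convolution diagram*, Bull. Inst. Math. Acad. Sin. 13 (2018).

[FJLS] B. Fu, D. Juteau, P. Levy and E. Sommers, *Generic singularities of nilpotent orbit closures*, Adv. Math. 305 (2017).

[GI] M. Geck and L. Iancu, *Ordering Lusztig's families in type $B_n$*, arXiv:1205.3762.

[GM] M. Geck and G. Malle, *On special pieces in the unipotent variety*, Experiment. Math. 8 (1999), 281–290.

[GM00] M. Geck and G. Malle, *On the existence of a unipotent support for the irreducible characters of a finite group of Lie type*, Trans. Amer. Math. Soc. 352 (2000).

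[H] W. H. Hesselink, *Characters of the nullcone*, Math. Ann. 252 (1980).

[JLS] D. Juteau, P. Levy and E. Sommers, *Minimal special degenerations and duality*, arXiv:2310.00521.

[K] S. Kato, *Kostka polynomials of $G(\ell,1,m)$*, arXiv:2404.06268.

[KP] H. Kraft and C. Procesi, *A special decomposition of the nilpotent cone of a classical Lie algebra*, Astérisque 173–174 (1989).

[L86] G. Lusztig, *Character sheaves V*, Adv. Math. 61 (1986).

[L97] G. Lusztig, *Notes on unipotent classes*, Asian J. Math. 1 (1997).

[L21] G. Lusztig, *Adjacency for special representations of a Weyl group*, arXiv preprint, April 2021.

[M] G. Malle, *Unipotente Grade imprimitiver komplexer Spiegelungsgruppen*, J. Algebra 177 (1995).

[OS] D. Orr and M. Shimozono, *Quiver Hall–Littlewood functions and Kostka–Shoji polynomials*, Pacific J. Math. 319 (2022).

[R] M. Reeder, *Euler–Poincaré pairings and elliptic representations of Weyl groups and $p$-adic groups*, Compositio Math. 129 (2001).

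[S00] T. Shoji, *Green functions and a conjecture of Geck and Malle*, Beiträge Algebra Geom. 41 (2000), 115–140.

[S01] T. Shoji, *Green functions associated to complex reflection groups*, J. Algebra 245 (2001), 650–694.

[S02] T. Shoji, *Green functions associated to complex reflection groups, II*, arXiv:math/0105053.

[Sp] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[W] J. Weyman, *Cohomology of vector bundles and syzygies*, Cambridge University Press, 2003.
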